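\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\udenom}{\operatorname{udenom}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\tA}{{\mathrm A}}
\newcommand{\tB}{{\mathrm B}}
\newcommand{\tC}{{\mathrm C}}
\renewcommand{\theenumi}{\alph{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Universal denominators in every characteristic]{Universal Denominators for Binary Forms in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
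\begin{abstract}
Derksen proved that in characteristic $0$ the universal denominator of the ring of invariants of binary forms of degree $n$ is given by Dixmier's formula. We determine it for all $n\geq3$ and in every characteristic $p$ (Theorem~\ref{main}). To do this we compute, for each binary form, the greatest common divisor of the degrees of the invariants that do not vanish on it. Translation symmetries and multiplicities divisible by $p$ both contribute, the latter quadratically. For $p>0$, Dixmier's formula remains correct exactly when $p\geq n$, or $p=2$ and $n\in\{4,5\}$. For fixed $p>0$, invariants of degree at least $n^{2-o(1)}$ are needed to define the null cone.
\end{abstract}
\maketitle

\section{Definitions and first properties}
The base field $K$ is algebraically closed of characteristic $p\geq 0$. For a positive integer $a$, we write $a_p$ for the largest power of $p$ dividing $a$. If $p=0$, we agree that $1$ is the only power of $p$ and that every positive integer is prime to $p$. For $N$ prime to $p$, the group of $N$-th roots of unity in $K$ is $\mu_N$. The $k$-th cyclotomic polynomial $\phi_k(t)$ is normalized by $\phi_k(0)=1$.

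Let $R=\bigoplus_{m\geq0}R_m$ be a finitely generated graded algebra with $R_0=K$, and let $X$ be its affine variety. The grading defines an action of $K^\star$ on $X$. The zero of all elements of positive degree is called the vertex.

\begin{definition}
The {\bf universal denominator} $\udenom(R,t)$, introduced in \cite{De}, is the least common multiple of the reduced denominators of the Hilbert series of all homogeneous ideals of $R$, normalized to have constant term $1$.
\end{definition}

\begin{definition}
The {\bf index} $e(\xi)$ of $\xi\in X$ is the greatest common divisor of the degrees of the homogeneous elements of $R$ that are nonzero at $\xi$. The vertex has index $0$. We put
$$X^{[k]}=\{\xi\in X\mid k\text{ divides }e(\xi)\},\qquad m_k=\dim X^{[k]}.$$
\end{definition}

Thus $X^{[k]}$ is the zero set of all $R_m$ with $k\nmid m$. The following holds in any characteristic.

\begin{theorem}[{Derksen \cite[Theorem 1.10]{De}}]\label{derksen}
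We have
$$\udenom(R,t)=\prod_{k\geq1}\phi_k(t)^{m_k}.$$
\end{theorem}

\begin{remark}\label{tame}
For $\lambda\in K^\star$ we have $\lambda\cdot\xi=\xi$ if and only if $\lambda^{e(\xi)}=1$. So, away from the vertex, the stabilizer of $\xi$ in $K^\star$ is cyclic of order $e(\xi)/e(\xi)_p$. It gives no information about $e(\xi)_p$. Accordingly, the fixed point description of $X^{[k]}$ in \cite{De} assumes that $p$ does not divide $k$.
\end{remark}

From now on $V_n$ is the space of forms of degree $n\geq3$ in $x,y$, and $R=K[V_n]^{\SL_2}$. Let $\pi:V_n\to X$ be the quotient map and put $e(f)=e(\pi(f))$. A form is {\it stable} if all its roots have multiplicity less than $n/2$. We use the following standard facts, valid in all characteristics (see \cite{MFK}). Every fiber of $\pi$ contains exactly one closed orbit. The nonzero closed orbits are those of the stable forms and, for even $n$, of the nonzero multiples of $(xy)^{n/2}$. The orbit of a stable form is a whole fiber.

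For $p=0$, Derksen \cite[\S6]{De} showed that $\udenom(R,t)$ equals
$$
D_n(t)=\begin{cases}
\prod_{j=2}^{n-1}(1-t^{2j}) & n\text{ odd},\\[2pt]
(1+t)\prod_{j=2}^{n-1}(1-t^{j}) & n\equiv2\bmod 4,\\[2pt]
(1+t)(1-t^{n/2-1})(1-t^{n-1})\prod_{j=2}^{n-3}(1-t^{j}) & n\equiv0\bmod 4.
\end{cases}
$$
Dixmier \cite{Di} had conjectured that $D_n(t)$ is the reduced denominator of the Hilbert series. A proof of this is announced in a preprint of Smith \cite{Sm} (see \cite[\S2.1]{Ha}). The consequences for systems of parameters are studied in \cite{BDP} and \cite{Ha}, and the index of a closed orbit is studied in \cite{BI}. All of this is in characteristic $0$. In positive characteristic, Geyer \cite{Ge} showed that the invariants behave as in characteristic $0$ when $p>n$, and Basson \cite{Ba} studied octics for small $p$.

We will remove the restriction on the characteristic from Derksen's theorem. The answer changes considerably.

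\begin{example}\label{first}
Let $p$ be an odd prime, let $Q>1$ be a power of $p$ and let $n=2Q+1$. In characteristic $0$ the form $x^{n-1}y-y^n$ has index $2(n-1)$. In characteristic $p$ it equals $y(x^2-y^2)^Q$ and is still stable, but its index is $(n-1)^2$ (see Example~\ref{examples}).
\end{example}

\section{Divisibility of degrees}
We identify the linear form $x-ay$ with the point $a$, and $y$ with $\infty$. If $F(x)$ is a monic polynomial of degree $n-c$, we write $y^cF$ for the form $y^nF(x/y)$. Roots are counted with multiplicity.

In this section we fix $I\in R_m$ and $0\leq c\leq n/2$, and we put
$$\Phi(F)=I(y^cF),\qquad w=m(n-2c)/2.$$
Invariance under diagonal matrices shows that $\Phi$ is homogeneous of degree $w$ in the roots of $F$. In particular $\Phi=0$ unless $w$ is an integer. We also have $\Phi(F(x+s))=\Phi(F(x))$. This is a polynomial identity, so we may use it for nilpotent $s$.

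Let $Q$ be a power of $p$, and let $\Psi(u)$ be a polynomial over a field containing $K$. Then
\begin{equation}\label{nilpotent}
\Psi(u+s)\equiv\Psi(u)\bmod s^Q\quad\Longrightarrow\quad\Psi\text{ is a polynomial in }u^Q.
\end{equation}
Indeed, if $Q\nmid i$, then $i_p<Q$ and $\binom{i}{i_p}\neq0$ in $K$, so $u^i$ cannot occur in $\Psi$.

\begin{lemma}\label{frobenius}
Let $q$ and $Q$ be any powers of $p$, and let $F_2\in K[x^Q]$ be monic of degree $n-c-qi$, where $i\geq0$. Then $\Phi((x^q-u)^iF_2)$ is a polynomial in $u^Q$.
\end{lemma}
\begin{proof}
Translation by $s$ fixes $F_2$ modulo $s^Q$. For $q=1$ we can apply \eqref{nilpotent} directly. For $q>1$, take a new variable $z$ and put
$$\Psi(z,u)=\Phi\big((x^q-zx-u)^iF_2\big).$$
Translation invariance gives $\Psi(z,u+zs-s^q)\equiv\Psi(z,u)\bmod s^Q$. The substitution $s\mapsto zs-s^q$ is an automorphism of $K(z)[s]/(s^Q)$. By \eqref{nilpotent}, $\Psi$ lies in $K[z,u^Q]$. Now set $z=0$.
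\end{proof}

\begin{proposition}\label{lower}
Suppose that $I(y^cF)\neq0$. Let $N$ be prime to $p$ and let $q\leq Q$ be powers of $p$.
\begin{enumerate}
\item If the roots of $F$ are invariant under $\mu_N$, then $N$ divides $w$.
\item If $F=x^{c'}F_2$ with $q\mid c'$ and $F_2\in K[x^Q]$, then $qQ$ divides $w$.
\item If $c>0$, $F\in K[x^q]$ and $F$ is invariant under translation by a finite subgroup $P\subset K$, then $q^2|P|/\gcd(q,c)$ divides $m$.
\item If $F\in K[x^q]$, then $q$ divides $m$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We have $\Phi(F)=\zeta^w\Phi(F)$ for $\zeta\in\mu_N$.

(b) Let $j=\deg F_2/Q$. The polynomial
$$\Phi\big((x^q-u)^{c'/q}(x^Q-v_1)\cdots(x^Q-v_j)\big)$$
is nonzero. It is homogeneous of degree $w$ if $u$ has degree $q$ and each $v_i$ has degree $Q$. By Lemma~\ref{frobenius} it is a polynomial in $u^Q$. By the same lemma with $q$ and $Q$ interchanged, it is a polynomial in each $v_i^q$. Both $u^Q$ and $v_i^q$ have degree $qQ$.

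(c) Here we regard $F$ as a form of degree $n-c$. The polynomials
$$\Psi_1(z)=I\big((x-zy)y^{c-1}F\big),\qquad \Psi_2(z)=I\big((x-zy)^cF\big)$$
have degrees exactly $m$ and $cm$, with leading coefficients $\pm I(y^cF)$. Both are invariant under translation by $P$, so their roots are unions of cosets of $P$. By \eqref{nilpotent}, $\Psi_1$ is a $q$-th power. Hence $q|P|$ divides $m$. This proves (c) if $q\mid c$.

Write $F=\prod_{i=1}^j(x-b_iy)^q$. By Lemma~\ref{frobenius},
$$J(a_1,\dots,a_j)=\Phi\Big(\prod_i(x-a_i)^q\Big)$$
is a polynomial in the $a_i^{q^2}$. The substitution $(x,y)\mapsto(-y,x-zy)$ has determinant $1$, and it gives
$$\Psi_2(z)=\prod_i(b_i-z)^{qm}\cdot J\Big(\frac1{z-b_1},\dots,\frac1{z-b_j}\Big).$$
Since $q\mid m$, we see that $\Psi_2$ is a $q^2$-th power. Hence $q^2|P|$ divides $cm$. This proves (c) if $q\nmid c$, because then $\gcd(q,c)=c_p$.

(d) For $c>0$ use (c) with $P=0$. For $c=0$ the form is a $q$-th power, and we first move one of its roots to $\infty$.
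\end{proof}

\section{Finite groups and resultants}
In this section $p>0$. We will bound $e(f)_p$ from above by constructing invariants. The first step is a standard norm and transfer argument.

\begin{lemma}\label{transfer}
Let a finite group $\Gamma$ act on a finitely generated graded algebra $S$ with $S_0=K$, preserving degrees. Let $\eta$ be a point of its variety other than the vertex, and let $\xi$ be the corresponding point for $S^\Gamma$. Let $\Pi$ be a subgroup of index prime to $p$ in
$$\Gamma_\eta=\{\gamma\in\Gamma\mid\gamma\eta\in K^\star\cdot\eta\}.$$
If $b\in S_m^\Pi$ and $b(\eta)\neq0$, then $e(\xi)_p$ divides $m$.
\end{lemma}
\begin{proof}
The product $b'=\prod_{\gamma\in\Gamma_\eta/\Pi}\gamma b$ is $\Gamma_\eta$-invariant and nonzero at $\eta$. Choose a homogeneous $u$ with $u(\eta)\neq0$ and $u(\gamma\eta)=0$ for all $\gamma\notin\Gamma_\eta$. After taking the norm we may assume that $u$ is $\Gamma_\eta$-invariant. In the $\Gamma$-invariant
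$$\sum_{\gamma\in\Gamma/\Gamma_\eta}\gamma\big(b'u^{e(\xi)}\big)$$
exactly one term is nonzero at $\eta$. So $e(\xi)$ divides $m[\Gamma_\eta:\Pi]$.
\end{proof}

Let $S_m$ be the space of $\SL_2$-invariants of $n$ linear forms $\ell_1,\dots,\ell_n$ that have degree $m$ in each $\ell_i$, and let $\Gamma$ be the symmetric group $\Sigma_n$. By the fundamental theorem on symmetric functions, $I\mapsto I(\ell_1\cdots\ell_n)$ identifies $R$ with $S^{\Gamma}$.

Let $f$ be a stable form. A factorization of $f$ defines a point $\eta$ over $\pi(f)$. Write $n_a$ for the multiplicity of the root $a$. There are at least three distinct roots, so the group $H_f\subset\PGL_2(K)$ preserving the roots with their multiplicities is finite. Two stable $n$-tuples of points have the same image in $\operatorname{Proj}S$ exactly when they are projectively equivalent \cite[Chapter 3]{MFK}. Therefore $\Gamma_\eta$ maps onto $H_f$ with kernel $\prod_a\Sigma_{n_a}$. Fix a Sylow $p$-subgroup $P$ of $H_f$ and let $\Pi\subseteq\Gamma_\eta$ be its inverse image.

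\begin{definition}
A {\bf weighting} is a $P$-invariant function $u_{ab}$ on the unordered pairs of distinct roots, with values in the local ring $\Z_{(p)}$. Its degree at the root $a$ is $\sum_{b\neq a}u_{ab}n_b$.
\end{definition}

\begin{lemma}\label{weighting}
If there is a weighting of degree $m\in\Z$ at every root, then $e(f)_p$ divides $m$.
\end{lemma}
\begin{proof}
We may multiply by an integer prime to $p$ and assume that $u_{ab}\in\Z$. Suppose first that all $u_{ab}\geq0$. Let $\rho_{ab}$ be the resultant $\prod\det(\ell_i,\ell_j)$, where $i$ runs over the labels of the root $a$ and $j$ over those of $b$. Then $\prod\rho_{ab}^{u_{ab}}$ lies in $S_m$ and is nonzero at $\eta$. The group $\Pi$ acts on it by a character which factors through $P$. This character is trivial, because $K^\star$ has no $p$-torsion. So Lemma~\ref{transfer} applies.

For the general case it suffices to find a strictly positive integral weighting of constant degree, since $u$ is then a difference of two nonnegative ones. Let $s$ be the number of distinct roots and let $\delta>0$ be a small rational number. Divide a circle into arcs of lengths $n_a-(s-1)\delta$. By stability, each arc is shorter than half the circle. For $a\neq b$, let $z_{ab}$ be $\delta$ plus the length of the part of arc $a$ that lies opposite arc $b$. Then $z_{ab}=z_{ba}>0$ and $\sum_{b\neq a}z_{ab}=n_a$. Now average $z_{ab}/(n_an_b)$ over $P$ and clear denominators.
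\end{proof}

\begin{proposition}\label{upper}
Let $f$ be stable.
\begin{enumerate}
\item Suppose that $P$ is trivial. Number the distinct roots so that the numbers $q_i=(n_i)_p$ satisfy $q_1\leq q_2\leq\cdots$. If
$$q_1\mid m\quad\text{and}\quad\frac{m(n-2n_1)}{2q_2q_3}\in\Z_{(p)},$$
then $e(f)_p$ divides $m$.
\item Suppose that $P$ is not trivial. Put its unique fixed point at $\infty$, so that $P$ acts by translations. Let $c\geq0$ be the multiplicity of $\infty$, and let $q$ be the largest power of $p$ dividing the multiplicities of all finite roots. Then $e(f)_p$ divides $q$ if $c=0$, and it divides $q^2|P|/\gcd(q,c)$ if $c>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Put
$$u_{23}=\frac{m(n-2n_1)}{2n_2n_3},\qquad u_{12}=\frac{m-u_{23}n_3}{n_1},\qquad u_{13}=\frac{m-u_{23}n_2}{n_1},$$
and $u_{1i}=m/n_1$ for $i\geq4$. Give all other pairs weight $0$. These numbers lie in $\Z_{(p)}$. The degree at every root other than the first is clearly $m$. At the first it is $(m(n-n_1)-2u_{23}n_2n_3)/n_1=m$.

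(b) The degree functions of weightings form a $\Z_{(p)}$-module $\Lambda$. For a $P$-orbit $O$ of finite roots, let $E_O$ be its characteristic function and $n_O$ the multiplicity of its points. Choose an orbit $O'$ with $(n_{O'})_p=q$, and a nonzero $b\in P$.

Giving weight $1$ to the pairs $\{a,a+b\}$ with $a\in O'$ yields the degree function $2n_{O'}E_{O'}$ if $p$ is odd, and $n_{O'}E_{O'}$ if $p=2$. A $P$-equivariant matching between $O'$ and another orbit $O$ yields $n_{O'}E_O+n_OE_{O'}$. Hence $qE_O\in\Lambda$ for all $O$. This settles the case $c=0$.

If $c>0$, joining $\infty$ to all points of $O'$ yields $|P|n_{O'}E_\infty+cE_{O'}$. Multiply this by $q/\gcd(q,c)$. We find that $\Lambda$ contains $mE_\infty$ for $m=q^2|P|/\gcd(q,c)$. Since $q\mid m$, it contains the constant function $m$.
\end{proof}

\begin{lemma}\label{tworoots}
If $n=2h$, the index of $(xy)^h$ is $h_p$ times the order of $(-1)^h$ in $K^\star$. This also holds for $p=0$.
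\end{lemma}
\begin{proof}
The multiples of $(xy)^h$ in its orbit are $(xy)^h$ and $(-xy)^h$. By Remark~\ref{tame} this gives the part of the index prime to $p$. By Proposition~\ref{lower}(d), $h_p$ divides the index. Conversely, the resultant of the two groups of $h$ labels lies in $S_h$ and is nonzero at $\eta$. Thus $\Gamma_\eta$ preserves or interchanges these groups. Apply Lemma~\ref{transfer} to the resultant, with $\Pi=\Sigma_h\times\Sigma_h$ if $p$ is odd and $\Pi=\Gamma_\eta$ if $p=2$.
\end{proof}

\begin{remark}
Symmetrizing products of determinants is classical. Han \cite[\S2.2]{Ha} uses it in characteristic $0$, together with the pairing of opposite points of a circle, to construct invariants that are nonzero at a given form. In characteristic $p$ the sum over $\Gamma_\eta$ may vanish, which is why we need weightings that are already $P$-invariant. For general results on the role of powers of $p$ in separating a fixed point from zero, see \cite{EK}.
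\end{remark}

\section{Universal denominators for binary forms}
Again $p\geq0$ is arbitrary. For $0\leq c<n/2$ and $M\geq1$, put
$$o_c(M)=\frac{2M}{\gcd(2M,n-2c)}.$$
Then $m(n-2c)/2$ is an integer multiple of $M$ if and only if $o_c(M)\mid m$.

\begin{definition}\label{types}
Let $0\leq c<n/2$, let $N\geq1$ be prime to $p$, and let $q\leq Q$ be powers of $p$. Write
$$n-c=lNQ+c',\qquad 0\leq c'<NQ.$$
We define finitely many {\bf types} $\tau$, each with two integers $e_\tau$ and $d_\tau$.

\smallskip
The type $\tA(c,N,q,Q)$ is defined if $l\geq1$, $q\mid c'$ and $2Q<n$. If $\nu\in\{0,1,2\}$ is the number of zeros in the pair $(c,c')$, then
$$e_\tau=\lcm\big(q,\,o_c(NqQ)\big),\qquad d_\tau=\begin{cases}l&N>1,\\ l-\nu&N=1.\end{cases}$$

The type $\tB(c,N,q,Q)$ is defined if $c>0$, $Q\mid c'$, $q<Q$ and $N$ divides $Q/q-1$. If $Q/q=|\F_p(\mu_N)|^r$, then
$$e_\tau=\lcm\Big(\frac{qQ}{\gcd(q,c)},\,o_c(N)\Big),\qquad d_\tau=\begin{cases}l+r&N>1,\\ l+r-1&N=1.\end{cases}$$

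The type $\tC$ is defined if $n$ is even. Here $d_\tau=1$. We put $e_\tau=2(n/2)_p$ if $n\equiv2\bmod4$ and $p\neq2$, and $e_\tau=(n/2)_p$ otherwise.
\end{definition}

To each type we attach a family $Y_\tau\subset V_n$. It consists of the nonzero scalar multiples of the forms
$$
\tA:\ y^cx^{c'}h(x^{NQ}),\qquad \tB:\ y^cL^{c'/Q}h(L^N),\qquad \tC:\ (xy)^{n/2}.
$$
Here $h$ is any monic polynomial of degree $l$, and $L(x)=\prod_{a\in P}(x-a)^q$, where $P\subset K$ is any $r$-dimensional vector space over $\F_p(\mu_N)$. The polynomial $L$ is additive of degree $Q$, and $L(\zeta x)=\zeta^QL(x)$ for $\zeta\in\mu_N$. The families $\tA(c,N,1,1)$ are the ones used in characteristic $0$ in \cite{De} and \cite{BDP}.

\begin{theorem}\label{index}
\
\begin{enumerate}
\item If $f\in Y_\tau$, then $e_\tau$ divides $e(f)$.
\item Every nonzero closed orbit contains, for some $\tau$, a form $f\in Y_\tau$ with $e(f)=e_\tau$.
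\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Proposition~\ref{lower} and Lemma~\ref{tworoots}. In (b) we may assume that $f$ is stable, by the same lemma. It suffices to move $f$ into some $Y_\tau$ such that $e(f)$ divides $e_\tau$.

Let $G_f\subset\SL_2(K)$ be the inverse image of $H_f$. It acts on the line $Kf$ by a character $\chi$. By Remark~\ref{tame}, the image of $\chi$ is cyclic of order $e(f)/e(f)_p$. Let $P$ be a Sylow $p$-subgroup of $G_f$ (trivial if $p=0$). We identify it with its image in $H_f$. Since $P\subseteq\ker\chi$, the Frattini argument gives an element $g$ normalizing $P$ such that $\chi(g)$ generates the image of $\chi$. Replacing $g$ by a suitable power, we may also assume that its order is prime to $p$. Let $N$ be its order in $H_f$.

We will always choose coordinates in which $g$ is diagonal, say with entries $\lambda^{\pm1}$. Up to a scalar we then have $f=y^cF$, and the roots of $F$ are invariant under $\mu_N$. As $\lambda^{2N}=1$ and $\chi(g)=\lambda^{\pm(n-2c)}$, the number $e(f)/e(f)_p$ divides $o_c(N)$. So it divides $e_\tau$ for every type with these values of $c$ and $N$. If $p=0$ we take $\tau=\tA(c,N,1,1)$ and we are done. For $p>0$ it remains to deal with $e(f)_p$. In the types $\tA$ chosen below, the conditions $l\geq1$ and $2Q<n$ hold because $f$ is stable.

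Suppose that {\bf $P$ is not trivial}. Its fixed point is fixed by $g$, and we put it at $\infty$. Then $P$ is a subgroup of $K$ stable under $\mu_N$. Take $q$ as in Proposition~\ref{upper}(b), put $Q=q|P|$, and form $L$ as above. The polynomial $F$ is a product of factors $L(x)-L(a)$, and the multiset of values $L(a)$ is invariant under $\mu_N$. Hence $F=L^{c'/Q}h(L^N)$ for some $h$. If $c>0$, take $\tau=\tB(c,N,q,Q)$. If $c=0$, we only use that $F\in K[x^q]$, and take $\tau=\tA(0,N,q,q)$. In both cases $f\in Y_\tau$, and $e(f)_p$ divides $e_\tau$ by Proposition~\ref{upper}(b).

Suppose that {\bf $P$ is trivial}, and number the roots as in Proposition~\ref{upper}(a). Call the $i$-th root special if $q_i<q_3$. There are at most two special roots, and $g$ permutes them. In each of the following three cases we check the hypothesis of that proposition for $m=e_\tau$.

If there is a special root and $g$ fixes every special root, put the first root at $\infty$. If the second is special, put it at $0$. Then $f\in Y_\tau$ for $\tau=\tA(n_1,N,q_2,q_3)$, and the hypothesis holds by the definition of $e_\tau$.

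If there is no special root, then $q_1=q_2=q_3=q$, and $f\in Y_\tau$ for $\tau=\tA(c,N,q,q)$. We have $q\mid m$ and $2q^2\mid m(n-2c)$. Since $c$ and $n_1$ are multiples of $q$, it follows that $2q^2\mid m(n-2n_1)$.

If $g$ interchanges two special roots, then $N$ is even, so $p$ is odd. Also $n_1=n_2$ and $q_1=q_2=q$. Again $f\in Y_\tau$ for $\tau=\tA(c,N,q,q)$. Now $q_2\mid m$, and $q_3$ divides $n-2n_1=n_3+n_4+\cdots$.
\end{proof}

\begin{lemma}\label{dimension}
A general member of $Y_\tau$ is stable if $\tau\neq\tC$. For all $\tau$ we have $\dim\pi(Y_\tau)=d_\tau$.
\end{lemma}
\begin{proof}
Type $\tC$ is clear. The other families are irreducible, being parametrized by a scalar, by $h$ and, in type $\tB$, by a basis of $P$. In type $\tA$ the multiplicities of a general member are among $c$, $Q$ and $c'$, and $c'<(n-c)/2$ because $l\geq1$. In type $\tB$ each finite root has multiplicity at most $(n-c)/|P|$. So a general member $f$ is stable. Hence $\dim\pi(Y_\tau)$ is one more than the dimension of the set of projective equivalence classes of root configurations of such forms.

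In type $\tA$ with $N=1$, the roots are $l+2-\nu$ general points. This gives $\dim\pi(Y_\tau)=1+(l+2-\nu)-3=l-\nu$.

In the remaining cases, put $r=0$ for type $\tA$. The root configurations form a family of dimension $l+r$, since $f$ determines $P\subseteq H_f$ up to finitely many choices. Let $T$ be the group of dilations of $K$ if $N>1$, and the affine group of $K$ if $N=1$. It preserves the family, and acts on stable configurations with finite stabilizers. Conversely, suppose that a projective transformation $\gamma$ carries the roots of a member of $Y_\tau$ to those of $f$. Then $\gamma(\infty)$, and also $\gamma(0)$ if $N>1$, is fixed by a nontrivial element of the finite group $H_f$. So $\gamma$ lies in finitely many cosets of $T$. Therefore $\dim\pi(Y_\tau)=1+l+r-\dim T=d_\tau$.
\end{proof}

\begin{theorem}\label{main}
For every $n\geq3$ and every characteristic,
$$\udenom\big(K[V_n]^{\SL_2},t\big)=\lcm_\tau\,(1-t^{e_\tau})^{d_\tau},$$
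where $\tau$ runs over the types of Definition~\ref{types}. Equivalently,
$$m_k=\max\{d_\tau\mid k\text{ divides }e_\tau\},$$
where the maximum of the empty set is $0$.
\end{theorem}
\begin{proof}
By Theorem~\ref{index}, $X^{[k]}$ is the union of the vertex and the sets $\pi(Y_\tau)$ with $k\mid e_\tau$. Apply Lemma~\ref{dimension} and Theorem~\ref{derksen}.
\end{proof}

\begin{example}\label{examples}
For the form of Example~\ref{first}, $H_f$ has order $2$. The proof of Theorem~\ref{index} assigns to it the type $\tA(1,2,Q,Q)$, so its index is $4Q^2=(n-1)^2$.
\end{example}

\begin{example}\label{small}
Let $p=2$. For $n=3$ every type has $(e_\tau,d_\tau)=(2,1)$, so the universal denominator is $1-t^2$, whereas $D_3=1-t^4$. For $n=4$, the types $\tA(0,1,1,1)$, $\tA(0,3,1,1)$ and $\tC$ give the pairs $(1,2)$, $(3,1)$ and $(2,1)$. For $n=5$, the types
$$\tA(0,1,1,1),\quad\tB(1,1,1,4),\quad\tA(0,3,1,1),\quad\tA(1,1,2,2)$$
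give $(2,3)$, $(4,2)$, $(6,1)$ and $(8,1)$. In both cases the other types give no new value of $e_\tau$, and no larger $d_\tau$ for the same $e_\tau$. So the universal denominators are $D_4$ and $D_5$.
\end{example}

\begin{example}\label{octic}
For octics, $D_8=\phi_1^6\phi_2^3\phi_3^2\phi_4\phi_5\phi_7$. Listing the types gives:
$$
\begin{array}{c|c|c}
p&\udenom(R,t)/D_8(t)&\text{a type giving the new factor}\\ \hline
2&\phi_6&\tA(0,3,2,2)\\
3&\phi_9&\tA(2,1,3,3)\\
5&\phi_{10}\phi_{20}&\tB(3,4,1,5)\\
7&\phi_{14}&\tB(1,6,1,7)
\end{array}
$$
So every homogeneous system of parameters has an element of degree divisible by $6$, $9$, $20$ or $14$, respectively.
\end{example}

\section{Comparison with Dixmier's formula}
In this section $p>0$. We first show that only the factors $\phi_k$ with $p\mid k$ are affected by the characteristic.

\begin{corollary}\label{primetop}
If $p\nmid k$, then $m_k$ is the exponent of $\phi_k$ in $D_n$.
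\end{corollary}
\begin{proof}
The families $\tA(c,N,q,Q)$ and $\tB(c,N,q,Q)$ are contained in the family $\tA(c,N,1,1)$, and their numbers $e_\tau$ agree up to powers of $p$. So only the types $\tA(c,N,1,1)$ and $\tC$ are needed to compute $m_k$. In characteristic $0$, the same argument allows us to replace $N$ by $N/N_p$. The two maxima in Theorem~\ref{main} are then the same.
\end{proof}

\begin{corollary}\label{powers}
Suppose that $p$ is odd and does not divide $n$. For $b\geq1$,
$$m_{p^{2b-1}}=\lfloor n/p^b\rfloor,\qquad m_{p^{2b}}=\max\{\lfloor n/p^b\rfloor-1,\,0\}.$$
\end{corollary}
For comparison, the exponent of $\phi_{p^a}$ in $D_n$ is $\lfloor n/p^a\rfloor$.
\begin{proof}
Write $n=l_0p^b+c$ with $0<c<p^b$. The lower bounds come from $\tB(c,1,p^{b-1},p^b)$ if $l_0\geq1$ and from $\tA(c,1,p^b,p^b)$ if $l_0\geq2$.

Suppose that $p^{2b-i}\mid e_\tau$ with $i\in\{0,1\}$. We show that $d_\tau\leq l_0-1+i$. The type is not $\tC$. Replacing $N$ by $1$ enlarges $Y_\tau$ and preserves $(e_\tau)_p$, so assume that $N=1$. Since $(e_\tau)_p$ divides $qQ$, we have $Q=p^{b+j}$ with $j\geq0$, and $Q/q\leq p^{2j+i}$. Moreover $1\leq l\leq l_0/p^j$, so
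$$l_0-l\geq p^j-1\geq 2j.$$
In type $\tB$ we get $d_\tau\leq l+(2j+i)-1\leq l_0-1+i$. In type $\tA$ we have $d_\tau\leq l$, which suffices unless $i=j=0$. In that case $q=Q$, so $c'=0$ and $d_\tau\leq l-1$.
\end{proof}

The next estimate gives the size of every exponent.

\begin{corollary}
Let $M(k)$ be the least product $NQ$, with $N$ prime to $p$ and $Q$ a power of $p$, for which $k$ divides $E(N,Q)=2NQ^2/\gcd(2Q,n)$. Then
$$\frac n{M(k)}-3\leq m_k\leq\frac n{M(k)}+\log_2n.$$
\end{corollary}
\begin{proof}
In types $\tA$ and $\tB$ we have $c\equiv n\bmod q$. Thus $\gcd(q,c)=\gcd(q,n)$, and $\gcd(2q,n)$ divides $n-2c$. It follows that $e_\tau$ divides $2NqQ/\gcd(2q,n)$, which divides $E(N,Q)$. So $k\mid e_\tau$ implies $l\leq n/M(k)$. The upper bound follows, since $r\leq\log_2n$ and $d_\tC=1$.

Now let $NQ=M(k)$ attain the minimum. We may assume that $n>3NQ$. Put $g=\gcd(2Q,n)$. For $c\equiv n\bmod Q$, the numbers $(n-2c)/g$ form an arithmetic progression whose terms are prime to its difference $2Q/g$. So we can choose $0\leq c<NQ$ such that $(n-2c)/g$ is also prime to $N$. For $\tau=\tA(c,N,Q,Q)$ we then have $e_\tau=NQ(2Q/g)=E(N,Q)$. If $N>1$, then $d_\tau=l>n/(NQ)-2$. If $N=1$, then $d_\tau\geq\lfloor n/Q\rfloor-2$.
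\end{proof}

\begin{theorem}
We have $\udenom(R,t)=D_n(t)$ if and only if $p\geq n$, or $p=2$ and $n\in\{4,5\}$.
\end{theorem}
\begin{proof}
If $p\geq n$, then $Q=1$ in Definition~\ref{types}, and no $e_\tau$ is divisible by $p$. Nor does $D_n$ have a factor $\phi_k$ with $p\mid k$. So equality follows from Corollary~\ref{primetop}. The cases $p=2$, $n\in\{3,4,5,8\}$ were treated in Examples~\ref{small} and~\ref{octic}.

Put $\epsilon=2$ for odd $n$ and $\epsilon=1$ for even $n$. For $j\geq3$, the exponent of $\phi_{\epsilon j}$ in $D_n$ is at most $\lfloor(n-1)/j\rfloor$. In each remaining case, the table gives a type with $e_\tau=\epsilon j$ and $d_\tau>\lfloor(n-1)/j\rfloor$. In the first four rows $p$ is odd.
$$
\begin{array}{l|l|c|c}
&\tau&j&d_\tau\\ \hline
p<n<2p&\tB(n-p,p-1,1,p)&\geq2p&1\\
n=2p&\tC&2p&1\\
n>2p,\ p\nmid n&\tA(n\bmod p,1,p,p)&p^2&\lfloor n/p\rfloor-1\\
n>2p,\ p\mid n&\tB(c,2,1,p)&2p&\lfloor\frac{n-1}{2p}\rfloor+1\\
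p=2,\ n\geq7\text{ odd}&\tA(1,1,2,2)&4&(n-3)/2\\
p=2,\ n\neq4,8\text{ even}&\tB(c,1,1,4)&4&\lfloor\frac{n-1}4\rfloor+1
\end{array}
$$
In the first row, $0<n-2c=2p-n<p$ gives $o_c(p-1)\geq2\epsilon$. In the fourth row we take $c=2p$ if $n\equiv2\bmod4$, and $c=p$ otherwise. In the last row we take $c\in\{2,4\}$ with $c\equiv n\bmod4$.
\end{proof}

\begin{corollary}
Let $\sigma_n$ be the least integer such that the homogeneous invariants of positive degree at most $\sigma_n$ define the null cone of $V_n$. If $p\nmid n$, then $\sigma_n>n^2/p^3$. For fixed $p$ and arbitrary $n\to\infty$, we have $\sigma_n\geq n^{2-o(1)}$.
\end{corollary}
\begin{proof}
Each $Y_\tau$ contains a form outside the null cone, so $\sigma_n\geq e_\tau$. The first claim is trivial for $n<p$. Otherwise let $Q$ be the largest power of $p$ below $n$. The type $\tB(n\bmod Q,1,Q/p,Q)$ has $e_\tau\geq Q^2/p>n^2/p^3$.

For the second claim, fix $0<\delta<1$. Put $J=\lceil n^\delta\rceil$, let $Q$ be the largest power of $p$ with $JQ<n/2$, and let $N=Q-1$. Consider the $J$ integers $c\equiv n\bmod Q$ with $1\leq c\leq JQ$. A prime factor of $N$ divides $(n-2c)/\gcd(n,2)$ for at most one class of $c$ modulo that prime. If $N$ has $\omega$ distinct prime factors, inclusion and exclusion shows that at least $J2^{-\omega}-2^\omega$ of our integers avoid all these classes. This is positive for large $n$, because $2^\omega=n^{o(1)}$. For such $c$, the type $\tB(c,N,1,Q)$ has $e_\tau\geq Q(Q-1)$, and $Q\geq n/(2pJ)$.
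\end{proof}

Finally, one may ask whether the reduced denominator of the Hilbert series equals the universal one, as Dixmier's conjecture asserts in characteristic $0$. This fails in positive characteristic.

\begin{example}
Let $n=6$ and $p\in\{3,5\}$. Igusa \cite{Ig} showed that for $p\neq2$ the invariants of even degree form a polynomial ring with generators of degrees $2,4,6,10$. An invariant of odd degree vanishes on the family $\tA(0,2,1,1)$. A general pencil of quadrics is equivalent to the span of $x^2$ and $y^2$, so the invariant vanishes at $\ell_1\cdots\ell_6$ whenever $\det(\ell_1\ell_2,\ell_3\ell_4,\ell_5\ell_6)=0$. The $15$ determinants of this kind are pairwise nonproportional irreducible polynomials, and their product is the classical invariant of degree $15$. It therefore divides every invariant of odd degree, and the Hilbert series is
$$\frac{1+t^{15}}{(1-t^2)(1-t^4)(1-t^6)(1-t^{10})}.$$
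Both $\phi_6$ and $\phi_{10}$ cancel here. Yet the universal denominator is divisible by $\phi_6$ if $p=3$ (type $\tC$), and by $\phi_{10}$ if $p=5$ (type $\tB(1,4,1,5)$).
\end{example}

So in characteristic $p$, Theorem~\ref{main} gives a multiple of the reduced denominator of the Hilbert series of $R$, and sometimes a proper one. We have not determined which factors cancel in general.

\end{document}
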